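\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\HK}{\mathbf{HK}}
\newcommand{\mv}{\rightsquigarrow}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bff}{\mathbf{f}}

\begin{document}

\title[The word problem for Hecke-Kiselman monoids]{Canonical forms and the word problem\\ for all Hecke-Kiselman monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in the Hecke-Kiselman monoid of an arbitrary finite mixed graph, the shortest expression of an element is unique up to braid relations and can be obtained from any other expression by deleting letters. We also show that all these monoids are $\mathcal{J}$-trivial and residually finite, and we solve their word problem in polynomial time.
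\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{s1}

Let $S$ be a finite set and $S^*$ the free monoid on $S$. For different $s,t\in S$, write $[st]_k$ for the alternating word $sts\cdots$ of length $k$. A {\em labelled mixed graph} $\Theta$ on $S$ consists of:
\begin{itemize}
\item a label $m_{st}=m_{ts}\in\{2,3,\dots,\infty\}$ for each two-element subset $\{s,t\}$ of $S$;
\item an orientation, written $s\to t$, of some of the pairs with finite label.
\end{itemize}
An unoriented pair with finite label will be called a {\em braid pair}. The {\em Hecke-Kiselman monoid} $\HK_\Theta$ is generated by $S$ subject to the following relations, where $m=m_{st}$:
\begin{equation}\label{eq1}
\begin{array}{ll}
s^2=s,&s\in S;\\[1mm]
{}[st]_m=[ts]_m,&\{s,t\}\text{ a braid pair};\\[1mm]
{}[st]_m=[st]_{m+1}=[ts]_{m+1},\quad&s\to t.
\end{array}
\end{equation}
The relations in the second line, including those with $m=2$, are the {\em braid relations}.

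We call $\Theta$ {\em ordinary} if each unoriented pair has label $2$ (no connection) or $3$ (an {\em edge}), and each oriented pair has label $2$ (an {\em arrow}, with relations $st=sts=tst$). Ordinary graphs give precisely the monoids introduced by Ganyushkin and Mazorchuk in \cite{GaM}. We allow other labels because they need no extra work. They include the $0$-Hecke monoids of all Coxeter groups, see \cite{Ts}.

For an equioriented path, $\HK_\Theta$ is the Catalan monoid. Grensing and Mazorchuk categorified it in \cite{GrM1}, starting from the projection functors of \cite{Gr}, and they extended this to a class of oriented trees in \cite{GrM2}. In both papers the monoid of functors is identified by means of a linear representation which is known to separate the elements of $\HK_\Theta$, see \cite{GaM,Fo}. For a general $\Theta$, the question of when two words represent the same element has remained open. The problems at the end of \cite{GaM} ask, in particular, for a canonical form of elements and for the graphs $\Theta$ for which $\HK_\Theta$ is {\em $\mathcal{J}$-trivial}, meaning that different elements generate different two-sided ideals.

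Canonical forms were known in the two extreme cases. Without arrows, they come from the Matsumoto-Tits theorem for Coxeter groups. Without edges, they were found by Kudryavtseva and Mazorchuk \cite{KuM} for Kiselman's semigroups, and by M\c{e}cel and Okni\'nski \cite{MO} and Aragona and D'Andrea \cite{AD2} for all ordinary oriented graphs. Lebed \cite{Le} gave fast algorithms for oriented paths and cycles. For graphs having both edges and arrows, the closest work we know is \cite{AD1}, which decides finiteness of $\HK_\Theta$ for at most four vertices. The difficulty in the mixed case is that the insertion of a superfluous letter may enable a braid relation, after which other letters become superfluous.

Let $W$ be the Coxeter group on $S$ in which $st$ has order $m_{st}$ for braid pairs and infinite order for all other pairs. Reading a reduced word of $w\in W$ in $\HK_\Theta$ defines a surjective map of sets $\pi:W\to\HK_\Theta$. Throughout, a {\em subword} need not consist of consecutive letters, while a {\em factor} does. We prove the following.

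\begin{theorem}\label{thmmain}
Let $\Theta$ be any labelled mixed graph.
\begin{enumerate}[$($a$)$]
\item\label{main.1} Every fibre of $\pi$ has a least element in the Bruhat order. These least elements are exactly the canonical elements defined in Subsection~\ref{s2.4}.
\item\label{main.2} Any two shortest words representing a given element of $\HK_\Theta$ are connected by braid relations. Every word representing this element contains one of them as a subword.
\item\label{main.3} Any two different elements of $\HK_\Theta$ have different images in some finite $\mathcal{J}$-trivial quotient. In particular, $\HK_\Theta$ is residually finite and $\mathcal{J}$-trivial.
\item\label{main.4} The word problem for $\HK_\Theta$ is solvable in polynomial time. For ordinary graphs this holds even if $\Theta$ is part of the input.
\end{enumerate}
\end{theorem}

Thus both problems from \cite{GaM} mentioned above are settled for all mixed graphs. Our argument differs from the confluence arguments of \cite{KuM,MO,AD2}. To a canonical element $w$ we attach a set of words defined by a condition on subwords of lengths $\ell(w)$ and $\ell(w)+1$, and we show that this set is closed under \eqref{eq1}. The decisive step uses flips in the subword complexes of Knutson and Miller \cite{KnM}.

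Section~\ref{s2} introduces absorbed letters and canonical elements. Section~\ref{s3} contains the proof of Theorem~\ref{thmmain}. In Section~\ref{s4} we describe the idempotents of $\HK_\Theta$. We also show there that two features of the Catalan monoid which underlie \cite{GrM1}, its compatible order and its faithful action by projection functors, both fail for some mixed graphs.

\section{Absorbed letters and canonical elements}\label{s2}

\subsection{The group $W$}\label{s2.1}

Let $\ell$ be the length function of $W$. We write $x\cdot y$ for a product in which lengths add. A letter $s$ is a {\em right descent} of $x$ if $\ell(xs)<\ell(x)$, and left descents are defined similarly. We need the following standard facts, see \cite[Chapters~1--3]{BB}.
\begin{itemize}
\item Any two reduced words of an element are connected by braid relations.
\item We have $v\leq w$ in the Bruhat order if and only if a reduced word of $w$ contains a reduced word of $v$ as a subword.
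\item (Exchange property.) If $s$ is a right descent of $w$, then deleting a suitable letter from any reduced word of $w$ gives a reduced word of $ws$.
\item If $J\subset S$ consists of right descents of $x$, then the subgroup $W_J$ generated by $J$ is finite and $x=x_0\cdot w_J$, where $w_J$ is the longest element of $W_J$. Lengths add in $x_0v$ for all $v\in W_J$, and $w_JJw_J=J$.
\end{itemize}
The last fact has the following consequence:
\begin{equation}\label{eq2}
\begin{array}{c}
\text{if $b\neq c$ are right descents of $x$, then $\{b,c\}$ is a braid pair}\\
\text{and $b$ is a right descent of $xc$.}
\end{array}
\end{equation}
By the first fact, $\pi$ is well defined. The product $\pi(w)s$ equals $\pi(w)$ if $s$ is a right descent of $w$, and $\pi(ws)$ otherwise. Hence every word has a subword which is reduced in $W$ and represents the same element of $\HK_\Theta$. In particular, $\pi$ is onto. From now on, ``reduced'' always refers to $W$.

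\subsection{Moves}\label{s2.2}

Suppose that either $\{s,t\}$ is a braid pair or $s\to t$, and let $m=m_{st}$. Then we call $[ts]_m\mv[st]_m$ a {\em move}. So a braid pair gives two mutually inverse moves, while an oriented pair gives only one move. Define words $z,z'$ of length $m-1$ and letters $d,e$ by
\begin{equation}\label{eq3}
[ts]_m=zd=tz',\qquad\qquad [st]_m=sz=z'e.
\end{equation}
The move can be read as $zd\mv sz$, where a letter travels to the left through $z$, or as $tz'\mv z'e$, where a letter travels to the right through $z'$. By \eqref{eq1}, we have
\begin{equation}\label{eq4}
szd=sz\quad\text{ and }\quad tz'e=z'e\quad\text{ in }\HK_\Theta.
\end{equation}
All words in \eqref{eq3} are reduced, and we use the same symbols for their values in $W$.

For different letters $b,d$, we say that $d$ {\em passes} $b$ if there is a move whose left hand side ends with $bd$. This move is unique. With $d$ understood, we write it as
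\begin{displaymath}
z_b\,d\mv d_b\,z_b.
\end{displaymath}
If $m_{bd}=2$, then $z_b=b$ and $d_b=d$. If $m_{bd}\geq 3$, then $z_b$ ends with $db$.

Reversal of words transforms the relations and moves of $\Theta$ into those of another labelled mixed graph, obtained by reversing all orientations with even label. Therefore each statement below has a mirror image, which we use without separate proof.

\subsection{Absorbed letters}\label{s2.3}

For $x\in W$, define subsets $R(x)$ and $L(x)$ of $S$ by induction on $\ell(x)$:
\begin{itemize}
\item $d\in R(x)$ if $d$ is a right descent of $x$, or if $x=y\cdot z$ for some move $zd\mv sz$ with $s\in R(y)$;
\item $t\in L(x)$ if $t$ is a left descent of $x$, or if $x=z'\cdot y$ for some move $tz'\mv z'e$ with $e\in L(y)$.
\end{itemize}
The two definitions are mirror images of each other.

\begin{lemma}\label{lem2}
If $d\in R(x)$, then $\pi(x)d=\pi(x)$. Moreover, $R(x)\subset R(v\cdot x)$.
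\end{lemma}

\begin{proof}
Both claims are clear for right descents. If $x=y\cdot z$ and $s\in R(y)$ are as in the definition, then induction and \eqref{eq4} give $\pi(y)zd=\pi(y)szd=\pi(y)sz=\pi(y)z$. Induction also gives $s\in R(v\cdot y)$, whence $d\in R(v\cdot x)$.
\end{proof}

\begin{lemma}\label{lem3}
If $d\in R(x)$ and $b\neq d$ is a right descent of $x$, then $d$ passes $b$.
\end{lemma}

\begin{proof}
We use induction on $\ell(x)$. If $d$ is a right descent of $x$, then $\{b,d\}$ is a braid pair by \eqref{eq2}, and we are done. Otherwise $d$ passes some $c$ such that $x=y\cdot z_c$ and $d_c\in R(y)$. We may assume $c\neq b$, so that $b$ is a right descent of $xc$. If $m_{cd}=2$, then $d\in R(xc)$ and induction applies. If $m_{cd}\geq3$, then $d$ is also a right descent of $xc$, so $\{b,d\}$ is a braid pair.
\end{proof}

If $s\to t$, then $[st]_m$ is not the left hand side of a move. In the notation \eqref{eq3}, Lemma~\ref{lem3} and its mirror image thus give
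\begin{equation}\label{eq5}
e\notin R(p\cdot z')\quad\text{ and }\quad s\notin L(z\cdot q)\qquad\text{ whenever }s\to t.
\end{equation}

The next lemma shows that any available move may be used to compute $R(x)$. Its first case is the familiar rank three argument for conjugation of simple reflections, compare \cite{De}.

\begin{lemma}\label{lem4}
Assume that $d$ passes $b$ and $x=y\cdot z_b$. Then $d\in R(x)$ if and only if $d_b\in R(y)$.
\end{lemma}

\begin{proof}
The ``if'' part holds by definition. We prove the converse by induction on $\ell(x)$. Let $d\in R(x)$. If $d$ is a right descent of $x$, then $\{b,d\}$ is a braid pair and $x=x_0\cdot d_bz_b$, so $d_b$ is a right descent of $y$.

Assume that $d$ is not a right descent of $x$. Then $d$ passes some $c$ such that $x=y'\cdot z_c$ and $d_c\in R(y')$. We may assume $c\neq b$, so that $\{b,c\}$ is a braid pair. It suffices to prove the following statement, which is symmetric in $b$ and $c$:
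\begin{equation}\label{eq6}
d_b\in R(y)\iff d_c\in R(y').
\end{equation}

{\em Case 1: both $\{b,d\}$ and $\{c,d\}$ are braid pairs.} All letters of $J=\{b,c,d\}$ are then right descents of $x\cdot d$, so $x=x_0\cdot(w_Jd)$. Put $d^*=w_Jdw_J\in J$ and
\begin{displaymath}
P=\{(v,a)\in W_J\times J\,:\, va=d^*v,\ \ell(va)>\ell(v)\}.
\end{displaymath}
Then $(w_Jd,d)\in P$. Suppose that $(v,a)\in P$ and $v=v'\cdot z$ for a move $za\mv a'z$ in the letters of $J$. This move is a braid relation, so $va=v'\cdot a'\cdot z$ and $(v',a')\in P$. Such a move exists whenever $v\neq 1$. Indeed, a right descent $f$ of $v$ differs from $a$ and is a right descent of $d^*\cdot v=v\cdot a$, so $v\cdot a$ ends with $w_{\{a,f\}}$.

Thus each pair in $P$ can be reduced by moves to $(1,d^*)$. The inductive hypothesis now shows, for all $(v,a)\in P$ with $\ell(x_0v)<\ell(x)$, that $a\in R(x_0v)$ is equivalent to $d^*\in R(x_0)$. This applies to both $(x_0^{-1}y,d_b)$ and $(x_0^{-1}y',d_c)$, which proves \eqref{eq6}.

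{\em Case 2: one of these pairs, say $\{c,d\}$, is oriented.} By \eqref{eq2}, $c$ is a right descent of $xb$, and so $d$ is not. Hence $m_{bd}=2$, $y=xb$ and $d_b=d$.

If $m_{cd}=2$, write $x=x_0\cdot w_{\{b,c\}}$. Both $y$ and $y'$ are products of $x_0$ with a reduced word in $b$ and $c$. Removing these letters one at a time, we see by induction that both sides of \eqref{eq6} are equivalent to $d\in R(x_0)$.

If $m_{cd}\geq 3$, then $b$ and $d$ are right descents of $xc$. Hence $\{b,d\}$ is a braid pair and $d$ is a right descent of $xcb$. Then $c$ is not a right descent of $xcb$, which forces $m_{bc}=2$. So $b$ commutes with $c$ and $d$ in $W$. Applying \eqref{eq2} once for each letter of $z_c$, we find that $y'=y''\cdot b$ for some $y''$. Consequently, $y=y''\cdot z_c$. By induction, both sides of \eqref{eq6} are equivalent to $d_c\in R(y'')$.
\end{proof}

\subsection{Canonical elements}\label{s2.4}

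A position $i$ in a reduced word $s_1s_2\cdots s_n$ is {\em redundant} if
\begin{displaymath}
s_i\in R(s_1\cdots s_{i-1})\cup L(s_{i+1}\cdots s_n).
\end{displaymath}
An element of $W$ is {\em canonical} if none of its reduced words has a redundant position. We will see in Lemma~\ref{lem7} that it is enough to inspect one reduced word.

By Lemma~\ref{lem2}, deleting a redundant position does not change the value of a word in $\HK_\Theta$. Therefore an element of minimal length in a fibre of $\pi$ is canonical. In particular, every fibre contains a canonical element.

For an ordinary graph without edges, a position with letter $a$ is redundant exactly when it is the last position of a factor $a\bu a$ in which no letter of $\bu$ has an arrow to $a$, or the first position of such a factor in which no letter of $\bu$ has an arrow from $a$. So in this case we recover the cancellations of \cite{KuM,AD2}.

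\section{Proof of Theorem~\ref{thmmain}}\label{s3}

\subsection{Markings and flips}\label{s3.1}

Fix $w\in W$. A {\em marking} of a word $\bu\in S^*$ is a set of positions of $\bu$ whose letters spell a reduced word of $w$. Two markings differ by a {\em flip} if one is obtained from the other by replacing a single position. The following fact belongs to the theory of subword complexes \cite{KnM}. We include its short proof.

\begin{lemma}\label{lem5}
Any two markings of $\bu$ are connected by a sequence of flips.
\end{lemma}

\begin{proof}
We use induction on the length of $\bu$, for all $w$ at once. Let $s$ be the last letter of $\bu$. The markings avoiding the last position are connected by induction. So are the markings containing it, by induction applied to $ws$. If both kinds occur, then $s$ is a right descent of $w$, and the exchange property gives a flip from a marking of the first kind to one of the second kind.
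\end{proof}

\subsection{An invariant set of words}\label{s3.2}

Let $\mu$ be a marking of $\bu$ and let $i\notin\mu$ be a position with letter $a$. The marked letters to the left and to the right of $i$ give a factorization $w=p\cdot q$. We say that $i$ is {\em absorbed by $\mu$} if $a\in R(p)\cup L(q)$. Let $K(w)$ be the set of all words $\bu$ such that:
\begin{itemize}
\item $\bu$ has at least one marking;
\item every marking of $\bu$ absorbs every position outside it.
\end{itemize}
Reduced words of $w$ lie in $K(w)$. The second condition is inherited by subwords. The theorem rests on the following statement.

\begin{proposition}\label{prop6}
If $w$ is canonical, then $K(w)$ is a union of classes of the congruence on $S^*$ generated by \eqref{eq1}.
\end{proposition}

\begin{proof}
Let $\bff=\bff'$ be a defining relation, $\bu=\bx\bff\by$ and $\bu'=\bx\bff'\by$. We have to show that $\bu\in K(w)$ if and only if $\bu'\in K(w)$. The marked letters inside $\bff$ or $\bff'$ always form an alternating word, since they form a factor of a reduced word.

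For a marking $\mu$ of $\bu'$ and a position $i\notin\mu$, the {\em trace} of $(\mu,i)$ is the subword of $\bff'$ formed by the positions belonging to $\mu\cup\{i\}$. Two kinds of traces are easy to handle.
\begin{itemize}
\item If the trace has two equal adjacent letters, then one of them is at position $i$. This letter is a descent on the appropriate side, so $i$ is absorbed.
\item If the trace is a subword of $\bff$, then $(\mu,i)$ can be copied to $\bu$ without changing the letter at $i$ or the marked words on either side of it. So $i$ is absorbed, provided that $\bu\in K(w)$.
\end{itemize}
When deducing $\bu'\in K(w)$ from $\bu\in K(w)$, we therefore only need to examine alternating traces which are not subwords of $\bff$. If such a trace involves $i$, then $i$ is at one of its ends, since otherwise the two neighbours of $i$ would be equal consecutive marked letters.

{\em Step 1: the relation $s=s^2$.} In either direction, markings can be copied and there are no traces left to examine.

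{\em Step 2: braid relations.} Let $\bff=[st]_m$ and $\bff'=[ts]_m$, with notation \eqref{eq3}. As $s$ and $t$ may be interchanged, it is enough to assume $\bu\in K(w)$. The marked part of $\bff$ is either a subword of $\bff'$ or all of $\bff$. In both cases $\bu'$ has a marking.

The only trace to examine is $\bff'$ itself. If all of $\bff'$ is marked, we mark all of $\bff$ instead and conclude that $i$ is absorbed. Otherwise we may assume, up to mirror image, that $i$ is the last position of $\bff'=zd$ and that $z$ is marked. Then $w=p\cdot z\cdot q$, where $p$ and $q$ are given by the marked letters of $\bx$ and $\by$. Marking the suffix $z$ of $\bff=sz$ instead, we obtain $s\in R(p)\cup L(z\cdot q)$. If $s\in R(p)$, then $d\in R(p\cdot z)$. If $s\in L(z\cdot q)$, then $d\in L(q)$ by the mirror image of Lemma~\ref{lem4}, applied to the move $sz\mv zd$. So $i$ is absorbed.

{\em Step 3: deleting a letter for an oriented pair.} For the rest of the proof let $s\to t$, again with notation \eqref{eq3}. Up to mirror image, the remaining relation is
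\begin{displaymath}
\bff=[st]_m=sz=z'e,\qquad\qquad \bff'=[st]_{m+1}=szd=stz'.
\end{displaymath}
Exactly two alternating subwords of $\bff'$ are not subwords of $\bff$. One is $\bff'$. The other is $zd=tz'$, which can only occupy the last $m$ positions of $\bff'$.

No marking of $\bu'$ contains all of $\bff'$, because $d\in R(p\cdot sz)$ and $w$ is canonical. Call a marking of $\bu'$ {\em bad} if its part in $\bff'$ is $zd$. A bad marking gives a factorization $w=p\cdot zd\cdot q=p\cdot tz'\cdot q$, and for this factorization we have
\begin{equation}\label{eq7}
s\notin R(p)\qquad\text{ and }\qquad e\notin L(q).
\end{equation}
Indeed, otherwise $d\in R(p\cdot z)$ or $t\in L(z'\cdot q)$, whereas $w$ is canonical.

Assume $\bu'\in K(w)$. By \eqref{eq5} and \eqref{eq7}, a bad marking does not absorb the first position of $\bff'$. Hence there are no bad markings, and every marking of $\bu'$ can be copied to $\bu$. As $\bu$ is a subword of $\bu'$, we get $\bu\in K(w)$.

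{\em Step 4: inserting a letter creates no bad markings.} Assume now $\bu\in K(w)$. Then $\bu'$ has a marking which is not bad. Suppose that it also has a bad one. By Lemma~\ref{lem5}, there are a bad marking $\nu$ and a marking $\mu=(\nu\setminus\{j\})\cup\{k\}$ which is not bad. Let $w=p\cdot zd\cdot q$ be the factorization given by $\nu$.

Since $\mu$ does not contain all of the last $m$ positions of $\bff'$, the position $j$ is one of them. If $k$ were the first position of $\bff'$, then the part of $\mu$ in $\bff'$ would be alternating, of length $m$, and would start with $s$. This would give $[st]_m=[ts]_m$ in $W$, whereas $st$ has infinite order. So $k$ lies in $\bx$ or in $\by$. The part of $\mu$ in $\bff'$ is then an alternating word obtained from $zd=tz'$ by deleting one letter. Thus it is $z$ or $z'$.

Suppose that it is $z$. If $k$ lies in $\bx$, then $\mu$ gives $w=p'\cdot z\cdot q$. Then $p'\cdot z=p\cdot zd$ has both $s$ and $t$ as right descents, contrary to \eqref{eq2}. Hence $k$ lies in $\by$, and $\mu$ gives $w=p\cdot z\cdot q'$. Copy $\mu$ to $\bu$ using the suffix $z$ of $\bff=sz$. The first position of $\bff$ must be absorbed, so $s\in R(p)\cup L(z\cdot q')$. This contradicts \eqref{eq7} and \eqref{eq5}.

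Suppose that it is $z'$. If $k$ lies in $\by$, then $\mu$ gives $w=p\cdot z'\cdot q'$, and $z'\cdot q'=tz'\cdot q$ has both $s$ and $t$ as left descents, which is impossible. Hence $k$ lies in $\bx$, and $\mu$ gives $w=p'\cdot z'\cdot q$. Copy $\mu$ to $\bu$ using the prefix $z'$ of $\bff=z'e$. We obtain $e\in R(p'\cdot z')\cup L(q)$, which again contradicts \eqref{eq5} and \eqref{eq7}.

{\em Step 5: inserting a letter preserves absorption.} We still assume $\bu\in K(w)$. Let $(\mu,i)$ have trace $\bff'$ or $zd$, and let $p$ and $q$ be given by the marked letters of $\bx$ and $\by$. By Step~4, $\mu$ is not bad. This leaves three possibilities.
\begin{itemize}
\item The trace is $szd$ and $i$ is its last position. Then $d\in R(p\cdot sz)$.
\item The trace is $zd$ and $i$ is its last position. Marking $z$ in $\bff=sz$ gives $s\in R(p)\cup L(z\cdot q)$. By \eqref{eq5}, $s\in R(p)$, so $d\in R(p\cdot z)$.
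\item The trace is $tz'$ and $i$ is its first position. Marking $z'$ in $\bff=z'e$ gives $e\in R(p\cdot z')\cup L(q)$. By \eqref{eq5}, $e\in L(q)$, so $t\in L(z'\cdot q)$.
\end{itemize}
In each case $i$ is absorbed. Hence $\bu'\in K(w)$.
\end{proof}

\subsection{Uniqueness of the canonical form}\label{s3.3}

Let $w$ be canonical. By Proposition~\ref{prop6}, every word representing $\pi(w)$ lies in $K(w)$, and so contains a reduced word of $w$ as a subword. Thus $w$ is the least element of its fibre in the Bruhat order, and the shortest words representing $\pi(w)$ are precisely the reduced words of $w$. Since every fibre contains a canonical element, claims \eqref{main.1} and \eqref{main.2} follow.

\subsection{Finite quotients}\label{s3.4}

For $k\geq1$, let $\sim_k$ be Simon's congruence on $S^*$, see \cite{Si}: two words are equivalent if they have the same subwords of length at most $k$. The monoid $S^*/{\sim_k}$ is finite. It is $\mathcal{J}$-trivial, because multiplication can only enlarge the set of subwords. Let $N_k$ be its quotient by the relations \eqref{eq1}. Quotients of finite $\mathcal{J}$-trivial monoids are $\mathcal{J}$-trivial, see \cite{Pi}. So $N_k$ is a finite $\mathcal{J}$-trivial quotient of $\HK_\Theta$.

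Let $v\neq w$ be canonical with $\ell(v)\leq\ell(w)$, and put $k=\ell(w)+1$. Whether a word lies in $K(w)$ depends only on its subwords of lengths $k-1$ and $k$. Together with Proposition~\ref{prop6}, this shows that $K(w)$ is a union of fibres of the map $S^*\to N_k$. It contains the reduced words of $w$ but no reduced word of $v$. Hence $\pi(v)$ and $\pi(w)$ have different images in $N_k$.

Two elements generating the same ideal of $\HK_\Theta$ have the same image in every $\mathcal{J}$-trivial quotient, and are therefore equal. This proves claim \eqref{main.3}.

\subsection{The algorithm}\label{s3.5}

An element of $W$ may have exponentially many reduced words, so we need one more lemma.

\begin{lemma}\label{lem7}
If some reduced word of $w$ has no redundant position, then $w$ is canonical.
\end{lemma}

\begin{proof}
We use induction on $\ell(w)$. Let $\bu'=\bx[ts]_m\by$ and $\bu=\bx[st]_m\by$ be reduced words of $w$ which differ by a braid relation, and assume that $\bu'$ has no redundant position. It is enough to show that $\bu$ has none. This is clear for the positions in $\bx$ and $\by$. Let $x\in W$ be the value of $\bx$. Up to mirror image, we have to exclude that the $k$-th letter of $[st]_m$ lies in $R(v)$, where $v=x\cdot[st]_{k-1}$. Suppose that it does, with $k$ minimal.

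In the notation \eqref{eq3}, our assumption on $\bu'$ gives $d\notin R(x\cdot z)$ and $t\notin R(x)$. By Lemma~\ref{lem4}, we get $s\notin R(x)$ and $e\notin R(x\cdot z')$. Hence $1<k<m$.

Note that, for an alternating word $q$ in $s,t$ of length at most $m-2$, the set $L(q)$ contains neither $s$ nor $t$, except for the first letter of $q$. Indeed, $q$ is too short for a move in $s$ and $t$ to apply. This remark, Lemma~\ref{lem2} and the minimality of $k$ show that $\bx[st]_{k-1}$ has no redundant position. By induction, $v$ is canonical.

One of the letters $s,t$ is a right descent of $v$, and the other lies in $R(v)$ by assumption. So $\pi(v)s=\pi(v)t=\pi(v)$. It follows that $\bx[st]_m$, and hence also $\bx[ts]_m$, represents $\pi(v)$. By Proposition~\ref{prop6}, we have $\bx[ts]_m\in K(v)$. Mark $\bx$ and the positions $2,\dots,k$ of $[ts]_m$. The first position of $[ts]_m$ must be absorbed, so $t\in R(x)\cup L([st]_{k-1})$. We have excluded both possibilities.
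\end{proof}

By Lemma~\ref{lem4}, the condition $d\in R(x)$ can be tested without backtracking. If $d$ is a right descent of $x$, answer yes. Otherwise look for any $b$ such that $d$ passes $b$ and $x=y\cdot z_b$. If there is none, answer no. If there is one, replace $(x,d)$ by $(y,d_b)$ and repeat. At most $\ell(x)$ replacements are made, and each requires polynomially many descent tests. The sets $L(x)$ are treated in the same way.

Given a word of length $n$, we repeat the following. If the word is not reduced, delete the first letter which is a right descent of the preceding prefix. If it is reduced and has a redundant position, delete that position. Neither operation changes the value in $\HK_\Theta$. By Lemma~\ref{lem7}, after at most $n$ deletions we have a reduced word of a canonical element. By claim \eqref{main.1}, two words are equal in $\HK_\Theta$ if and only if the resulting elements are equal in $W$.

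For a fixed $\Theta$, lengths and equality in $W$ can be computed in polynomial time, since $W$ has an automatic structure consisting of reduced words \cite{BH}. For ordinary graphs, all products $st$ have order $2$, $3$ or $\infty$. The geometric representation of $W$ is then given by integer matrices, and the matrix of a word of length $n$ has entries of absolute value at most $3^n$. This representation is faithful, and $s$ is a right descent of $x$ exactly when $x$ sends the simple root of $s$ to a negative root, see \cite[Chapter~4]{BB}. So all tests take time polynomial in $n$ and $|S|$. This proves claim \eqref{main.4} and completes the proof of Theorem~\ref{thmmain}.

\section{Consequences and related questions}\label{s4}

\subsection{Idempotents}\label{s4.1}

For $J\subset S$, let $\HK_J$ be the monoid of the graph induced on $J$. Sending all other generators to $1$ shows that $\HK_J$ is a retract of $\HK_\Theta$. As in \cite{AD1}, a {\em cycle} in an ordinary graph is a cyclic sequence of at least three different vertices, each joined to the next by an edge or by an arrow pointing forward. The {\em Coxeter components} are the connected components which remain when all arrows are removed. The following extends the count of idempotents in \cite[Theorem~1]{GaM}.

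\begin{corollary}\label{cor8}
The idempotents of $\HK_\Theta$ are exactly the zero elements of those $\HK_J$ which have a zero. For an ordinary $\Theta$, they are in bijection with the subsets $J$ for which the induced graph has no cycle and all its Coxeter components are Dynkin diagrams.
\end{corollary}

\begin{proof}
All words representing an idempotent $\varepsilon$ involve the same set $J$ of letters. For $s\in J$, write $\varepsilon=\alpha s\beta$. From $\varepsilon=\varepsilon\alpha s\beta$ and $\mathcal{J}$-triviality we get $\varepsilon=\varepsilon\alpha=\varepsilon\alpha s$. Hence $\varepsilon s=\varepsilon$, and similarly $s\varepsilon=\varepsilon$. So $\varepsilon$ is the zero of $\HK_J$.

Let $\Theta$ be ordinary. If $J$ contains a cycle $s_1,\dots,s_n$, let $s_i$ act on $\mathbb{Z}$ from the right by adding $1$ to the integers congruent to $i$ modulo $n$. Let all other generators act trivially. This is an action of $\HK_J$ without a common fixed point, so there is no zero.

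If $J$ contains no cycle, then its Coxeter components $C_1,\dots,C_r$ contain no arrows and can be numbered so that all arrows go from smaller to larger indices. Each $\HK_{C_i}$ is a $0$-Hecke monoid and a quotient of $\HK_J$, and it has a zero only if $C_i$ is Dynkin. If all $C_i$ are Dynkin, then $x=w_{C_1}\cdots w_{C_r}$ satisfies $J\subset R(x)\cap L(x)$. So $\pi(x)$ is a zero by Lemma~\ref{lem2}.
\end{proof}

\subsection{Absence of a compatible order}\label{s4.2}

The $2$-morphisms in \cite[Section~5]{GrM1} are governed by a partial order on the Catalan monoid which is compatible with multiplication and has $1$ as an extreme element. The Bruhat order plays the same role for $0$-Hecke monoids. Such an order implies $\mathcal{J}$-triviality at once, but in general there is none.

Consider the ordinary graph with edges $\{a,b\}$ and $\{c,d\}$ and with all four arrows from $\{a,b\}$ to $\{c,d\}$. Here $W$ is the free product of two copies of $S_3$. For $n\geq1$, the word
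\begin{displaymath}
\bu_n=b\,(acbd)^n\,acd
\end{displaymath}
is the only reduced word of its value. For a proper prefix of $\bu_n$ ending with $a$, $c$, $b$ or $d$, the set $R$ equals $\{a\}$, $\{a,c\}$, $\{b\}$ or $\{b,d\}$, respectively. It never contains the next letter. Reversal of words, combined with $a\leftrightarrow c$ and $b\leftrightarrow d$, preserves both the relations and $\bu_n$. Hence $\bu_n$ has no redundant position. By Theorem~\ref{thmmain}, the $\bu_n$ represent different elements. This recovers the infiniteness of this monoid, proved in \cite{AD1} by constructing an action on an infinite graph.

The monoid has the zero $\theta=babdcd$, and this word is a subword of each $\bu_n$. A compatible partial order with least element $1$ would give $\theta\leq\bu_n\leq\bu_n\theta=\theta$ for all $n$, which is impossible. Reversing the order, we see that $1$ cannot be the greatest element either.

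\subsection{Projection functors}\label{s4.3}

Let $A$ be a finite dimensional algebra and let $V_s$, for $s\in S$, be pairwise non-isomorphic simple $A$-modules. The projection functor $\mathrm{F}_s$ sends a module to its quotient by the sum of all submodules isomorphic to $V_s$, see \cite{Gr,GrM1}.

\begin{proposition}\label{prop9}
Let $\Theta$ be the ordinary graph with the edge $\{a,b\}$ and the arrows $a\to c$ and $b\to c$. Then $bacb\neq bacba$ in $\HK_\Theta$. However, whenever $\mathrm{F}_a,\mathrm{F}_b,\mathrm{F}_c$ satisfy \eqref{eq1} up to isomorphism, these two words give isomorphic functors.
\end{proposition}

\begin{proof}
The sets $R$ of the prefixes $b$, $ba$, $bac$, $bacb$ are $\{b\}$, $\{a\}$, $\{a,c\}$, $\{b\}$. The sets $L$ of the suffixes $a$, $ba$, $cba$, $acba$ are $\{a\}$, $\{b\}$, $\{c\}$, $\{a,c\}$. So $bacba$ is canonical, and by Theorem~\ref{thmmain} it is not equal to any shorter word.

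Let $I_s$ be the annihilator of $V_s$. The functor $\mathrm{F}_{s_1}\circ\dots\circ\mathrm{F}_{s_k}$ takes the quotient by all vectors annihilated by $I_{s_k}\cdots I_{s_1}$. In particular, it vanishes exactly on the modules annihilated by this ideal. Hence two compositions are isomorphic if and only if their ideals coincide. Our assumption thus says that $s\mapsto I_s$ defines a homomorphism from $\HK_\Theta$ to the monoid of ideals of $A^{\mathrm{op}}$.

Let $X$ be the image of $bacb$. In $\HK_\Theta$ we have $bacbc=babc=abac$, and so $bacbc=bacbca$. Therefore $XI_c=XI_cI_a\subset XI_a$ in $A^{\mathrm{op}}$. As $I_a$ and $I_c$ are different maximal ideals, we obtain $X=X(I_a+I_c)=XI_a$.
\end{proof}

\subsection{Two questions}\label{s4.4}

Proposition~\ref{prop9} shows that a faithful categorification of all Hecke-Kiselman monoids needs more than projection functors. Theorem~\ref{thmmain} lists the elements which it has to distinguish, and it would be interesting to find a natural construction. We also do not know whether the reduced words of canonical elements always form a regular language. For ordinary graphs without edges, a regular language of normal forms is given in \cite{MO}.

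\end{document}
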